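# On the distance to the integers of the powers of a real number near 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for some absolute constant $c_0>0$, there are arbitrarily small $\varepsilon>0$ for which all the powers $(1+\varepsilon)^n$, $n\ge1$, keep a distance at least $c_0\,\varepsilon\,|\log\varepsilon|^{-1}\log|\log\varepsilon|$ from the integers. This improves a theorem of Bugeaud and Moshchevitin by an unbounded factor, and these numbers $\varepsilon$ form a set of Hausdorff dimension one. Under the Riemann Hypothesis, we obtain the lower bound $c_0\,\varepsilon\,|\log\varepsilon|^{-1/2}$.

## 1. Introduction

We write $\|x\|$ for the distance from $x$ to the nearest integer. By a theorem of Koksma [7], the powers of almost every real number $\alpha>1$ are uniformly distributed modulo 1. We consider exceptional numbers $\alpha$ whose powers all stay away from the integers. They are hardest to construct when $\alpha=1+\varepsilon$ is close to 1, since the powers then grow slowly.

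An argument of Vijayaraghavan [13], made quantitative in [4], gives arbitrarily small $\varepsilon$ with $\inf_{n\ge 1}\|(1+\varepsilon)^n\|>\varepsilon^{2/\varepsilon}$. By adapting a method of Peres and Schlag [11], Bugeaud and Moshchevitin [4] obtained a much stronger result.

**Theorem BM.** *The inequality*
$$\inf_{n\ge1}\|(1+\varepsilon)^n\|>2^{-17}\,\varepsilon\,|\log\varepsilon|^{-1}$$
*has arbitrarily small positive solutions $\varepsilon$.*

Numbers with badly distributed powers were studied further by Kahane [6], Baker [1], and Bugeaud, Liao and Rams [3]. To our knowledge, the order of magnitude in Theorem BM has not been improved.

Our main aim is to show that this order is not the true one. We also show that the Riemann Hypothesis halves the exponent of the logarithm, and we sharpen the trivial upper bound $\varepsilon$ for the infimum.

## 2. Main results

We begin with the unconditional improvement of Theorem BM.

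**Theorem 1.** *There are an absolute constant $c_0>0$ and arbitrarily small $\varepsilon>0$ such that*
$$\inf_{n\ge1}\|(1+\varepsilon)^n\|>c_0\,\varepsilon\,\frac{\log|\log\varepsilon|}{|\log\varepsilon|}.$$

In the Peres–Schlag method, the conditions on two powers are treated as independent only when the quotient of these powers exceeds a fixed power of $1/\varepsilon$. This delay produces the logarithm in Theorem BM. We shorten it by showing that the intervals to be removed are, collectively, well distributed at much finer scales.

For powers beyond about $\varepsilon^{-40}$, a variance estimate suffices. The difficulty lies in the smaller powers, for which we have no such estimate. There we use the prime factors of the exponent $n$. We show that, apart from a small remainder, the intervals either are evenly spread or overlap so much that their union is negligible (Lemma 2). The Fourier analysis behind this (Lemma 1) follows ideas of Matomäki and Radziwiłł [8, 9], including their use of the Halász–Montgomery duality argument.

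Theorem 1 is a special case of the next statement.

**Theorem 2.** *Let $\xi\ne0$ and $\eta$ be real numbers. There is $c_0=c_0(\xi,\eta)>0$ such that, for every $\varepsilon_0\in(0,1/3)$, the set of $\varepsilon\in(0,\varepsilon_0)$ satisfying*
$$\inf_{n\ge1}\|\xi(1+\varepsilon)^n+\eta\|>c_0\,\varepsilon\,\frac{\log|\log\varepsilon|}{|\log\varepsilon|}$$
*has Hausdorff dimension one.*

In Theorem 2 of [4] the shift $\eta$ may depend on $n$. Our use of the factorization of $n$ requires it to be constant.

The Riemann Hypothesis supplies the missing variance estimate. Bourgain [2] used the Lindelöf Hypothesis in a comparable way in another one-parameter Diophantine problem.

**Theorem 3.** *Assume the Riemann Hypothesis. Then Theorem 2 holds with the lower bound $c_0\,\varepsilon\,|\log\varepsilon|^{-1/2}$.*

In the opposite direction, the upper bound given by $n=1$ is never attained for small $\varepsilon$.

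**Theorem 4.** *As $\varepsilon\to0^+$, we have $\inf_{n\ge1}\|(1+\varepsilon)^n\|\le\frac{64}{81}\varepsilon+O(\varepsilon^2)$.*

We have not been able to close the gap between these bounds.

**Question.** *Is $\limsup_{\varepsilon\to0^+}\varepsilon^{-1}\inf_{n\ge1}\|(1+\varepsilon)^n\|$ positive?*

Below, $\lambda$ is Lebesgue measure, $\delta_x$ is the unit mass at $x$, and $p$ is a prime. We put $x_+=\max(x,0)$, $\mathbf e(x)=e^{2\pi ix}$ and $\hat g(t)=\int g(y)e^{-ity}\,dy$. The total variation of $g$ on $\mathbb R$ is $\operatorname{Var}g$, and $\|g\|_2$ is its $L^2$ norm.

## 3. Proof of Theorems 1 and 2

*1. Dangerous intervals and cells.*

We may assume that $\xi>0$. Let $\beta\in(0,1)$ be a constant to be fixed in Subsection 6, and let $T$ be an integer, sufficiently large in terms of $\xi,\eta,\beta$. The implied constants and $C_1,C_2,C_3$ depend at most on $\xi$ and $\eta$. Let $h$ and $Y$ be integers with
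$$\sqrt T\le h\le T/\log T,\qquad T\le Y\le T+h/4,$$
and put
$$c=\beta/h,\qquad W=\lfloor T^{19/20}\rfloor,\qquad N=e^Y,\qquad I=[Y,Y+1].$$
For Theorem 2 we take $h=\lfloor T/\log T\rfloor$. We allow smaller values of $h$ in view of Section 4.

Write $1+\varepsilon=\alpha(y)=\exp(e^{-y})$, with $y\in I$. Let $\mathcal M$ be the set of real numbers $m>1$ such that $\xi m+\eta\in\mathbb Z$. For $m\in\mathcal M$ and $n\ge1$, put
$$y_{m,n}=\log n-\log\log m,\qquad A_{m,n}=\Big\{y:\ |y-y_{m,n}|<\frac{4c}{mn}\Big\}.$$
If $|\alpha(y)^n-m|<ce^{-y}$, then $|ne^{-y}-\log m|<2ce^{-y}/m$. This means that $|1-e^{y-y_{m,n}}|<2c/(mn)$, so $y\in A_{m,n}$. Moreover, $\alpha(y)^n-1\ge e^{-y}$. Hence every $y\in I$ outside all the $A_{m,n}$ satisfies
$$\inf_{n\ge1}\|\xi\alpha(y)^n+\eta\|\ge\xi ce^{-y}.\tag{3.1}$$

For $k\ge1$, set
$$\mathcal M_k=\mathcal M\cap(e^{k-1},e^k],\qquad d_k=\frac1{ke^kN},$$
and let $\ell_k$ be the largest integral power of 2 not exceeding $cd_k$. The *cells of order $k$* are the closed dyadic subintervals of $I$ of length $\ell_k$. The only cell of order 0 is $I$. Let $B_k$ be the union of the cells of order $k$ which meet some $A_{m,n}$ with $m\in\mathcal M_k$.

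If $m\in\mathcal M_k$ and $y_{m,n}$ is within distance 1 of $I$, then $n\asymp kN$ and $1/(mn)\asymp d_k$. Thus $B_k$ is covered by intervals of length $O(cd_k)$ centered at such points. Consequently, every interval $J\subset I$ satisfies
$$\lambda(J\cap B_k)\ll cd_k\,\nu_k(J),\tag{3.2}$$
where $\nu_k(J)$ is the number of pairs $(m,n)$ with $m\in\mathcal M_k$ and $\operatorname{dist}(y_{m,n},J)\le d_k$.

*2. Smoothing by primes.*

Put $X=e^{100T}$. We use three known estimates. The first is the mean value theorem of Montgomery and Vaughan [10]:
$$\int_{-X}^X\Big|\sum b_nn^{-it}\Big|^2dt\ll\sum(X+n)|b_n|^2.\tag{3.3}$$
The second follows from the Vinogradov–Korobov zero-free region [9, Lemma 2]. If $\exp((\log X)^{3/4})\le P\le Q\le X$ and $|t|\le X$, then
$$\sum_{P<p\le Q}p^{-1-it}\ll\frac{\log X}{1+|t|}+(\log X)^{-4}.\tag{3.4}$$
The third concerns the sums $\sum_{Q<n\le Q'}n^{-it}$ with $Q'\le2Q$. For $|t|\le Q$ they are $O(Q/(1+|t|))$, by the Kusmin–Landau inequality. For $|t|\ge Q$ they are $O\big(Q\exp(-\log^3Q/(134\log^2|t|))\big)$, by [5, Theorem 2]. Partial summation gives an absolute constant $\kappa_0\in(0,1)$ such that
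$$Z(t):=\sum_{|\log n-T|\le3W}n^{-1-it}\ll\frac T{1+|t|}+Te^{-\kappa_0T}\qquad(|t|\le2X).\tag{3.5}$$
Put $\kappa=\kappa_0/401$, and let $\phi$ be the uniform probability density on $[0,e^{-T/2}]$.

**Lemma 1.** *Let $T^{4/5}\le u\le T^{9/10}$ and $\mu=\sum_{e^{u/2}<p\le e^u}p^{-1}\delta_{\log p}$. Suppose that $0\le g\le e^{\kappa u}$, that $\operatorname{Var}g\le e^{42T}$, and that*
$$g(y)\le T\sum_{|\log n-T|\le3W}n^{-1}v(y-\log n)\tag{3.6}$$
*for some $v\ge0$ with $\int v\le1$. Then $\|(g-g*\phi)*\mu\|_2\le1/T$.*

*Proof.* By Plancherel's theorem, it suffices to prove that
$$\int|\hat g|^2\,|1-\hat\phi|^2\,|\hat\mu|^2\,dt\ll T^{-3}.\tag{3.7}$$
We have $\int g\le T^2$, so $\|g\|_2^2\le T^2e^{\kappa u}$. Also $|\hat\mu|\le\hat\mu(0)\le1$.

On $|t|<e^{T/4}$ we have $|1-\hat\phi|\le e^{-T/4}$, and on $|t|>X$ we have $|\hat g(t)|\le e^{42T}/|t|$. Both ranges are negligible. So is the set where $|\hat\mu|\le e^{-\kappa u}$, which contributes $O(T^2e^{-\kappa u})$. There remains
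$$\mathcal E=\{t:\ e^{T/4}\le|t|\le X,\ |\hat\mu(t)|>e^{-\kappa u}\}.$$

Let $r=\lceil200T/u\rceil$ and write $\hat\mu(t)^r=\sum b_nn^{-it}$. Then $0\le b_n\le r!/n$, $\sum b_n\le1$, and $b_n=0$ for $n\le X$. By (3.3),
$$\lambda(\mathcal E)\ll r!\,e^{2\kappa ur}\le e^{401\kappa T}=e^{\kappa_0T}.$$
Let $\chi$ be supported on $\mathcal E$, with $\|\chi\|_2=1$. Expanding the square and using (3.5), we get, for every $y$,
$$\sum_{|\log n-T|\le3W}\frac{|\hat\chi(y+\log n)|^2}{n}\le\iint|\chi(t)\chi(t')Z(t-t')|\,dt\,dt'\le\sup_{t\in\mathcal E}\int_{\mathcal E}|Z(t-t')|\,dt'\ll T^2.$$
Hence (3.6) and the Cauchy–Schwarz inequality give $|\int\hat g\chi|=|\int g\hat\chi|\ll T^{5/2}$. By duality, $\int_{\mathcal E}|\hat g|^2\ll T^5$. Since (3.4) gives $\hat\mu\ll T^{-4}$ on $\mathcal E$, we obtain (3.7). ∎

*3. Even spreading or heavy overlap.*

Call a function $v\ge0$ *admissible* if it is supported on $[-2\log T,2\log T]$, with $\int v\le1$ and $\operatorname{Var}v\le e^{41T}$. Put
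$$f_v(y)=\sum_{n\ge1}n^{-1}v(y-\log n).$$
The next lemma is the heart of the proof.

**Lemma 2.** *There is an absolute constant $\gamma_0\in(0,1/100)$ such that every admissible $v$ satisfies*
$$\int_T^{T+W}\min\big(T,(f_v-3)_+\big)\,dy\le WT^{-\gamma_0}.$$

*Proof.* Let $\mathcal P$ be a set of primes not exceeding $e^u$, and let $w=\prod_{p\in\mathcal P}(1-1/p)$. Giving the weight $w/l$ to each integer $l$ composed of primes of $\mathcal P$ defines a random integer with independent exponents. We call the law of $\log l$ the *measure attached to $\mathcal P$*. For fixed $\tau\in(0,1]$ and large $u$,
$$\mathbb E\,(l/w)^{\tau/u}=w^{-\tau/u}\prod_{p\in\mathcal P}\Big(1+\frac{p^{\tau/u}-1}{p-p^{\tau/u}}\Big)\le e^{2\tau}.\tag{3.8}$$
This follows from $p^{\tau/u}-1\le(e-1)\tau(\log p)/u$ and Mertens' estimates.

From now on, put
$$\tau=\kappa/100,\qquad\theta=\tau\kappa/3,\qquad u_i=\theta^iT^{9/10},\qquad\Delta_i=e^{\kappa u_i}.$$
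Let $R$ be the largest integer with $u_R\ge T^{4/5}$, so that $R\asymp\log T$. Let $\sigma_i$ be attached to the primes $p\le e^{u_i}$, and $\pi_i$ to the primes in $(e^{u_{i+1}},e^{u_i}]$. Thus $\sigma_i=\pi_i*\sigma_{i+1}$. We write $\pi_i(l)$ for the mass at $\log l$.

Let $\pi_i'$ be the restriction of $\pi_i$ to those $l$ having exactly one prime factor above $e^{u_i/2}$, counted with multiplicity. Its mass is $\frac12\log2+o(1)>\frac13$. It is the convolution of the measure $\mu$ of Lemma 1, for $u=u_i$, with a measure of mass at most 1.

**(a) The decomposition.** Let $w_0$ be the constant $w$ belonging to $\sigma_0$, so that $w_0^{-1}\le T$. Put
$$g_0(y)=w_0^{-1}\sum_ss^{-1}v(y-\log s),$$
where $s$ has no prime factor $\le e^{u_0}$ and $|\log s-T|\le3W$. Then $g_0*\sigma_0$ is a subsum of $f_v$, in which every $n$ is at least $e^{T-3W}$.

On $[T,T+W]$, the sum $f_v$ involves only integers with $|\log n-T|\le2W$. Such an integer occurs in $g_0*\sigma_0$ unless its $e^{u_0}$-smooth part $l$ exceeds $e^W$. By (3.8) with 1 in place of $\tau$, we have $\sigma_0(l>e^W)\le e^{2-W/u_0}$. Therefore, on $[T,T+W]$,
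$$f_v\le g_0*\sigma_0+f^*,\qquad\text{where } f^*\ge0,\quad\int f^*\le3T^2e^{2-W/u_0}\le1.\tag{3.9}$$
Furthermore,
$$\sigma_0(l\le e^W)\,w_0^{-1}\sum_s\frac1s\le\sum_{|\log n-T|\le4W}\frac1n\le9W.$$
Hence $\int g_0\le10W$ and $\operatorname{Var}g_0\le e^{42T}$.

For $0\le i<R$, define
$$g_{i+1}=g_i*(\pi_i-\pi_i')+(g_i-\Delta_i)_+*\pi_i'.$$
Then $0\le g_{i+1}\le g_i*\pi_i$ and $\operatorname{Var}g_{i+1}\le\operatorname{Var}g_i$. Telescoping gives
$$g_0*\sigma_0=U+g_R*\sigma_R,\qquad U=\sum_{i<R}\min(g_i,\Delta_i)*\pi_i'*\sigma_{i+1}.\tag{3.10}$$

**(b) The evenly spread part.** Lemma 1 applies to $\min(g_i,\Delta_i)$, with $v*\pi_0*\dots*\pi_{i-1}$ in place of $v$. Hence $\|U-U*\phi\|_2\le R/T\le1$. On the other hand,
$$U*\phi\le g_0*\sigma_0*\phi\le\sup_y\sum_{n\ge e^{T-3W}}n^{-1}\phi(y-\log n)\le2.$$
It follows that $(U-3)_+\le(U-U*\phi)^2$, and so
$$\int(U-3)_+\le1.\tag{3.11}$$

**(c) The remaining part.** The functions
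$$\Psi_i(z)=\min\big(z,\,z^{1-\tau/u_i}\big),\qquad z\ge0,$$
are increasing and subadditive. We claim that
$$\int\Psi_{i+1}(g_{i+1})\le(1-\kappa/50)\int\Psi_i(g_i)\qquad(0\le i<R).\tag{3.12}$$
By subadditivity and translation invariance, the left-hand side is at most $\int\Theta(g_i)$, where
$$\Theta(z)=\sum_l\Psi_{i+1}\big(\pi_i(l)z-\pi_i'(l)\min(z,\Delta_i)\big).$$
It is thus enough to check that $\Theta(z)\le(1-\kappa/50)\Psi_i(z)$.

If $z\le\Delta_i$, then $\Theta(z)\le\frac23z\le\frac23e^{\tau\kappa}\Psi_i(z)$, which suffices.

Now let $z=e^{tu_i}$ with $t>\kappa$. Choose $l$ at random according to $\pi_i$, and put $x=u_i^{-1}\log(l/w)\ge0$, so that $\pi_i(l)=e^{-xu_i}$. Dropping the term containing $\pi_i'$ and using $t\le x+(t-x)_+$, we find
$$\frac{\Theta(z)}{\Psi_i(z)}\le\mathbb E\,e^{\tau t-\tau(t-x)_+/\theta}\le\mathbb E\,e^{\tau x}e^{-\tau(1/\theta-1)(t-x)_+}.$$
By the choice of $\theta$, the last factor is at most $1/2$ when $x\le\kappa/2$. In view of (3.8),
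$$\Theta(z)/\Psi_i(z)\le e^{2\tau}-\tfrac12\,\mathbb P(x\le\kappa/2).$$
With probability $\kappa/8+o(1)$, the integer $l$ has no prime factor above $e^{\kappa u_i/8}$. Conditionally on this event, the expectation of $x$ is at most
$$u_i^{-1}\sum_{p\le e^{\kappa u_i/8}}\frac{\log p}{p-1}+o(1)=\frac\kappa8+o(1).$$
Markov's inequality gives $\mathbb P(x\le\kappa/2)\ge3\kappa/32-o(1)\ge\kappa/12$. Since $e^{\kappa/50}-\kappa/24\le1-\kappa/50$, the claim (3.12) follows.

Finally, $\min(T,z)\le2\Psi_R(z)$, and $\Psi_R(bz)\le b^{1-\tau/u_R}\Psi_R(z)$ for $0\le b\le1$. By subadditivity, (3.8) and (3.12),
$$\int\min(T,g_R*\sigma_R)\le2\sum_l\sigma_R(l)^{1-\tau/u_R}\int\Psi_R(g_R)\le40W(1-\kappa/50)^R.$$
As $R\gg\log T$, the lemma follows from this bound and (3.9)–(3.11). ∎

*4. Small powers.*

Put $\gamma=\gamma_0/4$ and $\rho=e^{-\gamma T/h}$. For $1\le k\le40T$, let $\omega_k=e^{h/2-T-k}$ and
$$v_k(y)=\frac1{C_1\omega_k}\sum_{\substack{m\in\mathcal M_k\\|y+\log\log m|\le2\omega_k}}\frac1m.$$
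We have $\sum_{m\in\mathcal M_k}1/m\ll1$, and the numbers $\log\log m$, $m\in\mathcal M_k$, are more than $4\omega_k$ apart. So, if $C_1$ is large enough, $v_k$ is admissible and
$$v_k\le e^{T-h/2}.\tag{3.13}$$
The function $f_k=f_{v_k}$ does not depend on $Y$.

Let $J\subset I$ be an interval with $\omega_k/2\le\lambda(J)\le\omega_k$, and let $y\in J$. Since $d_k\le\omega_k$, each pair counted by $\nu_k(J)$ contributes $\gg d_k/\omega_k$ to $f_k(y)$. Hence (3.2) gives $\lambda(J\cap B_k)\ll c\lambda(J)f_k(y)$.

Since $Y-T\le h/4$, the cells of order $(k-h)_+$ are longer than $\omega_k$, so they can be cut into such intervals $J$. Therefore every union $S$ of cells of order $(k-h)_+$ satisfies
$$\lambda(S\cap B_k)\le\int_S\min(1,C_2cf_k),\tag{3.14}$$
for a suitable $C_2\ge1$.

**Lemma 3.** *Let $h=\lfloor T/\log T\rfloor$. There are a choice of $Y$ and numbers $x_k\ge0$ with $\sum_{k\le40T}x_k\le\rho$ such that*
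$$\lambda(S\cap B_k)\le O(c)\lambda(S)+x_k$$
*for every $k\le40T$ and every union $S$ of cells of order $(k-h)_+$.*

*Proof.* Since $cT\ge1$, inequality (3.14) gives the required bound with
$$x_k=C_2c\int_Y^{Y+1}\min\big(T,(f_k-3)_+\big).$$
By Lemma 2, the average of $\sum_kx_k$ over $Y=T,\dots,T+W-1$ is $O(T^{-\gamma_0}\log T)$, which is less than $\rho$. All these values of $Y$ are allowed, because $W\le h/4$. ∎

*5. Large powers.*

Call $y\in I$ *resonant* if
$$\big|\log(j'/j)+\log(1+r/n)+re^{-y}\big|<N^{-10}\tag{3.15}$$
for some positive integers $j,j',r,n$ with $j,j'\le N$ and $r\le11N$. Let $D$ be the union of the cells of order $10T$ which contain a resonant point.

Every point of $D$ satisfies an inequality (3.15) with $2N^{-10}$ on the right. For fixed $r$, the $2N^{-10}$-neighborhood of $\{\log(1+r/n):n\ge1\}$ has measure $O(N^{-4})$, as one sees by separating $n\le N^5$ from $n>N^5$. The derivative of $re^{-y}$ has absolute value $\gg r/N$ on $I$. Thus $\lambda(D)\ll N^2\sum_rN^{-3}/r\ll T/N$, and in particular
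$$\lambda(D)\le\rho.\tag{3.16}$$

**Lemma 4.** *Let $k>40T$, and let $K$ be a cell of order $k-20T$ not contained in $D$. Every union $S\subset K$ of cells of order $k-h$ satisfies*
$$\lambda(S\cap B_k)\le O(c)\lambda(S)+e^{-h/3}\lambda(K).$$

*Proof.* The cell $K$ contains no resonant point, and its closed $d_k$-neighborhood $K^+$ has length at most $1/(kN)$. Fix $y_0\in K$, and let $\mathcal N$ be the set of integers $n$ with $|ne^{-y_0}-k|\le2$. It lies in an interval of length less than $11N$. It contains $n$ whenever $m\in\mathcal M_k$ and $y_{m,n}\in K^+$. For $n\in\mathcal N$ we have, on $K^+$,
$$|(\alpha^n)'|=ne^{-y}\alpha^n\asymp ke^k=\frac1{Nd_k},\qquad(\alpha^n)''\ll k^2e^k.$$

Put $L=\ell_{k-h}/d_k\asymp ce^h$. Let $J\subset K$ be a cell of order $k-h$, and let $y\in J$. Each pair counted by $\nu_k(J)$ satisfies $\xi|\alpha(y)^n-m|\le1/(2H)$, for a suitable integer $H\asymp N/L$ independent of $J$. Here $2\le H\le N$. In particular $n$ determines $m$, and $\|\xi\alpha(y)^n+\eta\|\le1/(2H)$.

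The Fejér kernel $H^{-1}\sum_{|j|<H}(1-|j|/H)\mathbf e(jz)$ is non-negative, and it is at least $4/\pi^2$ when $\|z\|\le1/(2H)$. Therefore $\nu_k(J)\ll L+|F(y)|$, where
$$F(y)=\frac1H\sum_{n\in\mathcal N}\sum_{j=1}^{H-1}\Big(1-\frac jH\Big)\mathbf e\big(j(\xi\alpha(y)^n+\eta)\big).$$
Applying (3.2), averaging over $y\in J$ and summing over $J$, we obtain
$$\lambda(S\cap B_k)\ll c\lambda(S)+L^{-1}\int_K|F|.\tag{3.17}$$

For $(j,n)\ne(j',n')$ with $n'\ge n$, put $\varphi=\xi(j\alpha^n-j'\alpha^{n'})$. The logarithm of $j'n'\alpha^{n'}/(jn\alpha^n)$ is the expression in (3.15), with $r=n'-n$. Its absolute value is at least $N^{-10}$ on $K$; for $r=0$ this is immediate. Hence $|\varphi'|\gg N^{-10}ke^k$ and $\varphi''\ll Nk^2e^k$ on $K$. Integration by parts gives
$$\int_K\mathbf e(\varphi)\ll N^{11}d_k+N^{21}e^{-k}\lambda(K)\ll N^{-2}\lambda(K),$$
since $\lambda(K)\gg ce^{20T}d_k$ and $N\le e^{1.01T}$.

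Expanding the square now yields $\int_K|F|^2\ll(N/H+1)\lambda(K)\ll L\lambda(K)$. So the last term of (3.17) is $O(L^{-1/2}\lambda(K))$, and the lemma follows. ∎

*6. Inductive step.*

Fix $Y$ as in Lemma 3. Let $C_3\ge1$ bound the implied constants in Lemmas 3 and 4. It does not depend on $\beta$. We now choose
$$a=\gamma/400,\qquad\beta=a/C_3,\qquad q=\lceil40T/h\rceil+1\le41T/h.$$
For the dimension estimate, we allow additional obstacles. For $i\ge1$, let $E_i$ be any union of cells of order $ih$ with $\lambda(E_i)\le a2^{-i}$.

Put $S_i=I$ for $i\le0$. For $i\ge1$, cut $S_{i-1}$ into cells of order $ih$, and discard those contained in $E_i$ or in some $B_k$ with $(i-1)h<k\le ih$. When $i=\lceil10T/h\rceil$, also discard those contained in $D$. Let $S_i$ be the union of the remaining cells, and let $s_i=\lambda(S_i)$. We claim that
$$s_{i-1}-s_i\le as_{i-2}+3\rho s_{i-q}+a2^{-i}\qquad(i\ge1).\tag{3.18}$$

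Let $(i-1)h<k\le ih$. The set $S_{i-2}$ contains $S_{i-1}$ and is a union of cells of order $(k-h)_+$. If $k\le40T$, we apply Lemma 3 to it. In this case $s_{i-q}=1$, and the same is true at the step where $D$ is removed. By (3.16), the numbers $x_k$ and the set $D$ together account for at most $2\rho s_{i-q}$.

If $k>40T$, put $i'=\lfloor(k-20T)/h\rfloor$. Then $i-q\le i'\le i-2$ and $i'h\ge10T$. Thus $S_{i'}$ contains $S_{i-2}$ and is a union of cells $K$ to which Lemma 4 applies. Summing over them gives
$$\lambda(S_{i-2}\cap B_k)\le C_3cs_{i-2}+e^{-h/3}s_{i-q}.$$
There are $h$ values of $k$, and we have $C_3ch=a$ and $he^{-h/3}\le e^{-h/4}\le\rho$. This proves (3.18).

We deduce by induction that
$$s_i\ge(1-4a)s_{i-1}\tag{3.19}$$
for all $i$. This is clear for $i\le0$. If it holds for all indices below $i\ge1$, then
$$s_{i-2}\le2s_{i-1},\qquad2^{-i}\le s_{i-1},\qquad s_{i-q}\le e^{8aq}s_{i-1}.$$
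Moreover, $3\rho e^{8aq}\le3e^{-72aT/h}\le a$, because $T/h\ge\log T$. So the right-hand side of (3.18) is at most $4as_{i-1}$, as required.

*7. Conclusion.*

By (3.19), the nested compact sets $S_i$ are non-empty. Any point of their intersection belongs to the set $\mathcal G$ of those $y\in I$ which avoid every $A_{m,n}$.

We show that $\mathcal G$ has Hausdorff dimension at least $1-1/h$. Otherwise, for every $\delta>0$, it can be covered by open intervals $O_j$ with $\sum\lambda(O_j)^{1-1/h}\le\delta$. For small $\delta$, all of them are shorter than $\ell_h$. Let $E_i$ be the union of the cells of order $ih$ which meet some $O_j$ with $\ell_{(i+1)h}<\lambda(O_j)\le\ell_{ih}$. Since $\ell_{ih}\le4e^h\ell_{(i+1)h}$ and $\ell_{ih}\le e^{-ih}$, we have
$$\lambda(E_i)\le3\delta\,\ell_{ih}\,\ell_{(i+1)h}^{-1+1/h}\le12\delta e^he^{-i}\le a2^{-i}$$
when $\delta$ is small enough. The construction then produces a point of $\mathcal G$ outside every $O_j$, a contradiction.

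For $y\in\mathcal G$, the number $\varepsilon=\alpha(y)-1$ satisfies $\varepsilon\sim e^{-y}$ and $|\log\varepsilon|\sim T$ as $T\to\infty$. Since $c\ge\beta(\log T)/T$, inequality (3.1) gives the lower bound of Theorem 2. The map $y\mapsto\varepsilon$ is bi-Lipschitz on $I$, so it preserves dimension. Letting $T$ tend to infinity proves Theorem 2, and the case $\xi=1$, $\eta=0$ gives Theorem 1. ∎

## 4. Proof of Theorem 3

We keep the notation of Section 3, now with $h=\lceil\sqrt T\rceil$ and $Y=T$. The following statement replaces Lemma 2.

**Lemma 5.** *Assume the Riemann Hypothesis. There is an absolute constant $C$ such that every admissible $v$ with $v\le e^{T-\sqrt T/2}$ satisfies*
$$\int_T^{T+1}(f_v-C)_+\,dy\le e^{-\sqrt T/100}.$$

*Proof.* Let $\Lambda$ be the von Mangoldt function. Put $x=e^{3T/2}$, $R=\lfloor\sqrt T/(30\log T)\rfloor$, and
$$P(s)=\sum_{2\le n\le x}\frac{\Lambda(n)}{n^s\log n},\qquad B(s)=\sum_{r=0}^R\frac{P(s)^r}{r!}=\sum_nb_nn^{-s}.$$
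The Dirichlet coefficients of $\exp P$ are at most 1, and they equal 1 for $n\le x$. Hence $0\le b_n\le1$. Since $P(1)\ll\log T$,
$$\sum_{n\le x}\frac{1-b_n}n\le\sum_{r>R}\frac{P(1)^r}{r!}\le\sum_{r>R}T^{-r/3}\le2e^{-\sqrt T/90}.$$
Thus $g(y)=\sum b_nn^{-1}v(y-\log n)$ satisfies $0\le g\le f_v$ and
$$\int_T^{T+1}(f_v-g)\le2e^{-\sqrt T/90}.\tag{4.1}$$
Put $G(y)=e^{y/2}g(y)$ and $V(y)=e^{y/2}v(y)$. Then
$$\hat G(t)=B(\tfrac12+it)\hat V(t),\qquad\|V\|_2^2\le T^2e^{T-\sqrt T/2},\qquad|\hat V(t)|\le e^{42T}/|t|.$$

The Riemann Hypothesis gives the classical estimate
$$\sum_{n\le z}\Lambda(n)n^{-it}\ll\frac z{|t|}+z^{1/2}\log^3(z+|t|)\qquad(z\ge2,\ |t|\ge2).$$
It follows from Perron's formula on moving the contour to $\Re s=\frac12+1/\log z$ and bounding $\zeta'/\zeta$ by [12, Theorem 9.6(A)].

Put $\Omega=e^{4T/5}$, so that $\Omega/2\ge x^{1/2}$. For $|t|\ge\Omega/2$, partial summation gives $P(\frac12+it)\ll(\log|t|)^3\log T$, whence
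$$B(\tfrac12+it)\ll(\log|t|)^{4R}.$$
This is $O(e^{\sqrt T/7})$ for $\Omega/2\le|t|\le X$, and $O(|t|^{1/100})$ for $|t|>X$. For all $t$ we also have the trivial bound $|B(\frac12+it)|\le e^{T^2}$.

Fix a Schwartz function $\psi_0$ with $\hat\psi_0=1$ on $[-1,1]$, and put $\psi(y)=\Omega\psi_0(\Omega y)e^{-y^2}$. Then $\hat\psi$ is the convolution of $\hat\psi_0(t/\Omega)$ with a fixed Gaussian probability density. So $\hat\psi\ll1$ everywhere, and $1-\hat\psi\ll e^{-\Omega}$ for $|t|\le\Omega/2$. Plancherel's theorem and the above bounds give
$$\|G-G*\psi\|_2^2\ll e^{2\sqrt T/7}\|V\|_2^2+1\ll T^2e^{T-3\sqrt T/14}.$$
Consequently,
$$\int_T^{T+1}e^{-y/2}|G-G*\psi|\,dy\ll Te^{-3\sqrt T/28}.\tag{4.2}$$

Finally, $e^{-z/2}|\psi(z)|\ll\Omega(1+\Omega|z|)^{-2}$. Hence, for $y\in[T,T+1]$,
$$e^{-y/2}|G*\psi(y)|\ll\sup_{y'\ge T-2\log T}\ \sum_{n\ge1}\frac{\Omega}{n\,(1+\Omega|y'-\log n|)^2}\ll1.\tag{4.3}$$
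Indeed, the terms with $n<\Omega$ contribute $O(T/\Omega)$, while the sum of $1/n$ over the $n\ge\Omega$ with $\log n$ in a given interval of length $1/\Omega$ is at most $2/\Omega$. The lemma follows from (4.1)–(4.3). ∎

By (3.13), Lemma 5 applies to every $v_k$ with $k\le40T$. Hence (3.14) gives the conclusion of Lemma 3 for our present $h$ and $Y$, with $x_k=C_2c\int_I(f_k-C)_+$, because
$$\sum_{k\le40T}x_k\le40C_2Te^{-\sqrt T/100}\le\rho.$$
Lemma 4, the induction and the dimension estimate were proved for every $h$ between $\sqrt T$ and $T/\log T$, given that conclusion. Since now $c\asymp|\log\varepsilon|^{-1/2}$, inequality (3.1) proves Theorem 3. ∎

## 5. Proof of Theorem 4

Put $x=\log(1+\varepsilon)$ and $z=\|(\log2)/x\|$. For $j\in\{1,2,5\}$, let $n$ be an integer nearest to $j(\log2)/x$. Then $|nx-j\log2|=x\|jz\|$, so
$$\|(1+\varepsilon)^n\|\le|e^{nx}-2^j|=2^j\|jz\|\,\varepsilon+O(\varepsilon^2).$$
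If $z\le32/81$, then $2\|z\|\le64/81$. If $z\ge65/162$, then $4\|2z\|=4(1-2z)\le64/81$. In the remaining case $|5z-2|\le2/81$, so $32\|5z\|\le64/81$. ∎

## References

[1] S. Baker, *On the distribution of powers of real numbers modulo 1*, Unif. Distrib. Theory 10 (2015), no. 2, 67–75.

[2] J. Bourgain, *A quantitative Oppenheim theorem for generic diagonal quadratic forms*, Israel J. Math. 215 (2016), 503–512.

[3] Y. Bugeaud, L. Liao and M. Rams, *Metrical results on the distribution of fractional parts of powers of real numbers*, arXiv:1710.03596.

[4] Y. Bugeaud and N. Moshchevitin, *On fractional parts of powers of real numbers close to 1*, Math. Z. 271 (2012), 627–637; arXiv:1009.4528.

[5] K. Ford, *Vinogradov's integral and bounds for the Riemann zeta function*, Proc. London Math. Soc. 85 (2002), 565–633.

[6] J.-P. Kahane, *Sur la répartition des puissances modulo 1*, C. R. Math. Acad. Sci. Paris 352 (2014), 383–385.

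[7] J. F. Koksma, *Ein mengentheoretischer Satz über die Gleichverteilung modulo Eins*, Compositio Math. 2 (1935), 250–258.

[8] K. Matomäki and M. Radziwiłł, *Multiplicative functions in short intervals*, Ann. of Math. 183 (2016), 1015–1056.

[9] K. Matomäki and M. Radziwiłł, *A note on the Liouville function in short intervals*, arXiv:1502.02374.

[10] H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.

[11] Y. Peres and W. Schlag, *Two Erdős problems on lacunary sequences: chromatic number and Diophantine approximation*, Bull. London Math. Soc. 42 (2010), 295–300.

[12] E. C. Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., Oxford University Press, 1986.

[13] T. Vijayaraghavan, *On the fractional parts of powers of a number. IV*, J. Indian Math. Soc. (N.S.) 12 (1948), 33–39.
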